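\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{\textbf{Sharp Zero-Free Regions for the Hard-Core Model\\ with Bounded Walk Susceptibility}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Shao and Shi proved that the hard-core partition functions of a graph family with connective constant $\mu$ have no zeros near $[0,\lambda]$ when $\lambda<\lambda_c(\mu)$. Their hypothesis forces bounded degree, and their proof does not estimate the width of the zero-free region.

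We prove a quantitative theorem that applies to every finite graph. Let $\chi$ be the largest generating function, at $1/d$, of the self-avoiding walks from one vertex, with walks discounted for their chords. For $\lambda<\lambda_c(d)$, the multivariate partition function stays nonzero when activities in $(0,\lambda]$ undergo complex perturbations of relative size $c\chi^{-\theta}$. The exponent $\theta<1$ is an explicit maximum over a real branching number, and no degree bound is needed. We construct trees showing that the order $\chi^{-\theta}$ is exact whenever the maximizer is an integer. Under a degree bound, this is the case on a whole interval of activities.

The discount also raises the threshold. The range of zero-freeness and of analyticity of the free energy grows from $0.822$ to $0.865$ on $\Z^3$, with similar gains on $\Z^4$, $\Z^5$ and $\Z^6$.
\end{abstract}

\section{Introduction}

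For a finite graph $G=(V,E)$ and activities $\mathbf z\in\C^V$, the partition function of the \emph{hard-core model} is
\[
Z_G(\mathbf z)=\sum_{I\text{ independent}}\ \prod_{v\in I}z_v .
\]
We write $Z_G(z)$ when all activities equal $z$. A zero-free neighborhood of $[0,\lambda]$ excludes a phase transition in the sense of Yang and Lee~\cite{YL}. On bounded-degree graphs it also gives an approximation algorithm, whose running time depends on the width of the neighborhood~\cite{Bar,PaR}.

Put $\lambda_c(t)=t^t/(t-1)^{t+1}$ for $t>1$, with $\lambda_c(1)=\infty$ and $\lambda_c(\infty)=0$. For graphs of maximum degree $\Delta$ and $\lambda<\lambda_c(\Delta-1)$, Weitz~\cite{Wei} proved correlation decay, and Peters and Regts~\cite{PeR} proved zero-freeness near $[0,\lambda]$. Sinclair, Srivastava, \v{S}tefankovi\v{c} and Yin~\cite{SSSY} showed that, for correlation decay, $\Delta-1$ can be replaced by the \emph{connective constant}, the growth rate of self-avoiding walks (SAWs). Efthymiou~\cite{Eft} obtained a counterpart for Glauber dynamics.

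The closest earlier work is that of Chen, Shao and Shi~\cite{CSS}. Suppose that, for a fixed $k$, every vertex of every graph in a family starts at most $d_0^k$ SAWs of length between $1$ and $k$. They prove that the family is zero-free in some neighborhood of $[0,\lambda]$ for each $\lambda<\lambda_c(d_0)$. They deduce that the free energy of a lattice with connective constant $\sigma$ is analytic below $\lambda_c(\sigma)$. Zero-freeness on bounded-degree graphs has also been derived from uniform correlation decay on SAW trees by Peters, Regts and Reppekus~\cite{PRR}, and from coupling independence by Shao and Shi~\cite{SS}.

The uniformity in $k$ cannot simply be dropped. If the walk count is controlled only beyond a length that grows with the graph, as in~\cite{SSSY}, then zeros can approach the real axis~\cite{CSS,PRR}. Thus the theorem of~\cite{CSS} does not cover forests or sparse Erd\H{o}s--R\'enyi graphs. We ask: \emph{how close to the real axis can a zero be, in terms of the walk count, and must all walks be counted in full?}

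\subsection*{Our contribution}

\begin{definition}[Discounted susceptibility]
For a SAW $\gamma=(v_0,\dots,v_\ell)$ and $i<\ell$, let $n_i(\gamma)\ge1$ be the number of $j>i$ such that $v_j$ is adjacent to $v_i$. For $d\ge1$ put
\[
\omega(\gamma)=\prod_{i<\ell}\frac1{n_i(\gamma)},\qquad
M_d(G,v)=\sum_{\gamma\text{ from }v}\omega(\gamma)\,d^{-|\gamma|},\qquad
\chi_d(G)=\sup_v M_d(G,v).
\]
Here $|\gamma|=\ell$, and the walk of length $0$ is included.
\end{definition}

Without the discount $\omega\le1$, the sum $M_d(G,v)$ is the \emph{$d$-branching value} of Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c}~\cite{BGGS}.

Fix $\lambda>0$. For real $D>0$, let $x_D>0$ solve $x(1+x)^D=\lambda$, and put
\[
p_D=\frac{x_D}{1+x_D},\qquad \rho_D=Dp_D,\qquad
\theta_D=\frac{\log\rho_D}{\log(D/d)}\quad(D>d).
\]
Near the fixed point $x_D$, one level of a $D$-ary tree multiplies a perturbation by $\rho_D$ in modulus. It multiplies the susceptibility by about $D/d$. Our main theorem says that no graph achieves a better ratio of growth rates than the best real $D$.

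\begin{theorem}\label{thm:main}
Let $d\ge1$, $\Delta\in\{3,4,\dots\}\cup\{\infty\}$ and $\lambda_c(\Delta-1)<\lambda<\lambda_c(d)$. Then
\[
\theta=\theta(\lambda,d,\Delta):=\max\{\theta_D: D\in\mathbb R,\ d<D\le\Delta-1\}
\]
lies in $(0,1)$, and there is $c=c(\lambda,d,\Delta)\in(0,1]$ with the following property. For every finite graph $G$ of maximum degree at most $\Delta$, we have $Z_G(\mathbf z)\ne0$ whenever
\[
z_v=\lambda_ve^{\phi_v},\qquad 0<\lambda_v\le\lambda,\qquad \phi_v\in\C,\qquad |\phi_v|\le c\,\chi_d(G)^{-\theta}\qquad(v\in V).
\]
\end{theorem}

The case $\Delta=\infty$ applies to all finite graphs and all $0<\lambda<\lambda_c(d)$. It implies the theorem of~\cite{CSS}. It also gives widths of order $n^{-\theta}$ for $n$-vertex forests and $(\log n)^{-\theta}$ for sparse random graphs (Corollary~\ref{cor:classes}). Our second result is a converse, which holds already for uniform activities.

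\begin{theorem}\label{thm:sharp}
Let $d\ge1$, let $D>d$ be an integer, and let $\lambda>\lambda_c(D)$. There is $C=C(\lambda,d,D)$ such that, for every $X\ge C$, some tree $T$ of maximum degree at most $D+1$ has $\chi_d(T)\le X$ and a zero of $Z_T(z)$ within distance $CX^{-\theta_D}$ of $\lambda$.
\end{theorem}

Suppose that the maximum defining $\theta$ is attained at an integer. Then the largest disk about $\lambda$ that is zero-free for all graphs with degrees at most $\Delta$ and $\chi_d\le X$ has radius $\Theta(X^{-\theta})$. For finite $\Delta$ this happens on an interval of activities. For example, when $\Delta=4$ and $d=2.64$, Theorem~\ref{thm:main} covers $1.6875<\lambda<2.142\ldots$, and it is sharp for all such $\lambda\le2.125$ (Remark~\ref{rem:integer}). When the maximizer is not an integer, our two exponents do not match.

We turn to thresholds. A \emph{lattice} is a connected, locally finite graph on which some $\Z^\nu$, $\nu\ge1$, acts freely by automorphisms with finitely many orbits. Its \emph{discounted connective constant} is
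\[
\tilde\sigma(L)=\inf\{d\ge1:\chi_d(L)<\infty\}\le\sigma(L).
\]

\begin{theorem}\label{thm:lattice}
Let $L$ be a lattice and $0<\lambda<\lambda_c(\tilde\sigma(L))$. On some complex neighborhood of $[0,\lambda]$, the partition functions of all finite induced subgraphs of $L$ are zero-free, and the free energy of $L$ exists and is analytic. Moreover, $\tilde\sigma(\Z^\nu)<\sigma(\Z^\nu)$ for every $\nu\ge2$, and the bounds in Table~\ref{tab} hold.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{lccccc}
\toprule
Lattice & $\lambda_c(\Delta-1)$ & $\sigma$ used in~\cite{CSS} & Threshold in~\cite{CSS} & Bound on $\tilde\sigma$ & New threshold\\
\midrule
$\Z^3$ & 0.762 & 4.7387 & 0.822 & 4.571 & \textbf{0.865}\\
$\Z^4$ & 0.490 & 6.8040 & 0.508 & 6.547 & \textbf{0.533}\\
$\Z^5$ & 0.360 & 8.8602 & 0.367 & 8.535 & \textbf{0.384}\\
$\Z^6$ & 0.285 & 10.8788 & 0.289 & 10.527 & \textbf{0.300}\\
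\bottomrule
\end{tabular}
\caption{Activities up to which zero-freeness and analyticity hold. We do not improve the value $2.538$ for $\Z^2$ from~\cite{SSSY,CSS}.}
\label{tab}
\end{table}

The proof of Theorem~\ref{thm:main} allows each vertex of the recursion its own complex error, whose size depends on the susceptibility below that vertex. Combining H\"older's inequality with walk counts is the method of~\cite{SSSY}, and amortizing it over branching values is due to~\cite{BGGS}. The latter paper bounds real influences by a power of the branching value, with an exponent larger than $\theta$. Power-law bounds for related real quantities on trees appear in~\cite{FLNYZ}. To reach $\theta$, we compare each vertex with a regular tree of a suitable real branching number. At this exponent there is no strict contraction left, so we add two correction terms. One absorbs the perturbations $\phi_v$ and the other absorbs the nonlinear errors.

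The discount comes from averaging Weitz's tree over orderings of the neighbors. Particular orderings were exploited on $\Z^2$ in~\cite{RSTVY,SSSY,CSS}, and a related weighted connective constant for point processes is due to Michelen and Perkins~\cite{MP}.

\section{Preliminaries}

For a vertex $v$ of a finite graph $H$, let $R_{H,v}=z_vZ_{H-N[v]}/Z_{H-v}$, where $N[v]$ is the closed neighborhood. Then $Z_H=(1+R_{H,v})Z_{H-v}$. Order the neighbors of $v$ as $v_1,\dots,v_k$, and put $H_i=H-\{v,v_1,\dots,v_{i-1}\}$. If all proper induced subgraphs of $H$ have nonzero partition function, then telescoping gives the standard recursion~\cite{ScS,Wei}
\begin{equation}\label{eq:rec}
R_{H,v}=z_v\prod_{i=1}^k\frac1{1+R_{H_i,v_i}} .
\end{equation}

We use two classical theorems.
\begin{itemize}
\item \emph{Shearer's bound}~\cite{She,ScS}. If $G$ has maximum degree at most $\Delta$, where $2\le\Delta<\infty$, then $Z_G(z)\neq0$ for $|z|\le1/(e\Delta)$.
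\item \emph{Landau's theorem}, in the form of~\cite{Hem}. If $F$ is holomorphic in the unit disk and omits $0$ and $1$, then $|F'(0)|\le2|F(0)|\bigl(\bigl|\log|F(0)|\bigr|+5\bigr)$.
\end{itemize}
We write $\Log$ for the principal logarithm. Note that $|\Log(1+w)|\le|w|+|w|^2$ for $|w|\le\frac12$.

\begin{lemma}\label{lem:fixed}
Fix $\lambda>0$ and put $r_D=\dfrac{\log(1+x_D)}{x_D}\cdot\dfrac{\rho_D}{1+\rho_D}\in(0,1)$.
\begin{enumerate}
\item[(i)] The derivative of $\log p_D$ with respect to $\log D$ is $-r_D$. Both $\rho_D$ and $r_D$ increase strictly with $D$. As $D\to\infty$, we have $\rho_D\to\infty$ and $r_D\to1$.
\item[(ii)] For each $E>0$, the function $D\mapsto p_DD^{r_E}$ increases strictly on $(0,E]$ and decreases on $[E,\infty)$.
\item[(iii)] For $D\ge1$, the numbers $\rho_D-1$ and $\lambda-\lambda_c(D)$ have the same sign.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating $\log x_D+D\log(1+x_D)=\log\lambda$ gives
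\[
\frac{\partial\log x_D}{\partial\log D}=-\frac{D\log(1+x_D)}{1+\rho_D}.
\]
Multiplying by $\partial\log p_D/\partial\log x_D=p_D/x_D$ gives $-r_D$. Hence $x_D$ decreases and $\rho_D$ increases strictly, so both factors of $r_D$ increase strictly. As $D\to\infty$, we have $x_D\to0$ and $\rho_D\sim D\log(1+x_D)=\log(\lambda/x_D)\to\infty$. This proves (i), and (ii) follows. For $D>1$, the equation $\rho_D=1$ means $x_D=1/(D-1)$, that is, $\lambda=\lambda_c(D)$. Since $\rho_D$ increases with $\lambda$ and $\rho_1<1$, we get (iii).
\end{proof}

\begin{lemma}\label{lem:theta}
In the setting of Theorem~\ref{thm:main}, the maximum defining $\theta$ is attained at a unique point $D_*$. We have $\rho_{D_*}>1$ and $0<\theta\le1-r_{D_*}$. If $D_*<\Delta-1$, then $\theta=1-r_{D_*}$.
\end{lemma}

\begin{proof}
The derivative of $\theta_D$ has the sign of
\[
\Psi(D)=(1-r_D)\log(D/d)-\log\rho_D .
\]
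Since $\Psi'(D)=-r_D'\log(D/d)$, the function $\Psi$ decreases strictly on $[d,\infty)$. Also $\Psi(d)=-\log\rho_d>0$. By Lemma~\ref{lem:fixed}, $\theta_D$ is positive for some admissible $D$, and it tends to $0$ as $D\to\infty$. So there is a unique maximizer $D_*$, and $\theta>0$. Finally, $\Psi(D_*)\ge0$, with equality if $D_*<\Delta-1$.
\end{proof}

\begin{remark}\label{rem:integer}
For finite $\Delta$, we have $D_*=\Delta-1$ exactly when $\Psi(\Delta-1)\ge0$. This holds strictly at $\lambda=\lambda_c(\Delta-1)$, and hence on an interval to its right. Take $\Delta=4$, $d=2.64$ and $1.6875<\lambda\le2.125$. Then $0.5<x_3<0.56$, so $r_3=3\log(1+x_3)/(1+4x_3)<0.412$ and
\[
\log\rho_3<0.0742<0.588\log(3/2.64).
\]
Thus $D_*=3$. For $\Delta=\infty$ and $d>1$, every integer $D>d$ equals $D_*$ for some $\lambda$, because $\Psi(D)$ is positive at $\lambda=\lambda_c(D)$ and negative at $\lambda=\lambda_c(d)$.

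The exponent $\theta$ increases strictly with $\lambda$ and is less than $1-r_d$. Letting $\lambda\uparrow\lambda_c(d)$, for $d>1$, shows that $\theta<1-\frac{d-1}2\log\frac d{d-1}$. The right side is the exponent in~\cite{BGGS}.
\end{remark}

\section{Susceptibility and connective constants}

We first explain the discount. We then derive the consequences of Theorem~\ref{thm:main} for finite graphs and for lattices.

The weight $\omega(\gamma)$ depends only on the adjacencies among the vertices of $\gamma$. Therefore
\begin{equation}\label{eq:mono}
1\le M_d(H,v)\le\chi_d(G)\qquad\text{for every induced subgraph $H$ of $G$ and every }v\in V(H).
\end{equation}

\begin{lemma}\label{lem:order}
For every finite graph $H$ and vertex $v$, the neighbors of $v$ can be ordered so that $\sum_iM_d(H_i,v_i)\le d\,M_d(H,v)$.
\end{lemma}

\begin{proof}
Order the neighbors uniformly at random. Let $\gamma$ be a SAW from $v$ of positive length. Let $\gamma'$ be $\gamma$ with $v$ removed, and let $v_i$ be its first vertex. Then $\gamma'$ lies in $H_i$ exactly when $v_i$ comes first among the $n_0(\gamma)$ neighbors of $v$ on $\gamma'$. This has probability $1/n_0(\gamma)=\omega(\gamma)/\omega(\gamma')$. So the expectation of $\sum_iM_d(H_i,v_i)$ is $d(M_d(H,v)-1)$.
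\end{proof}

\begin{corollary}\label{cor:strip}
In the setting of Theorem~\ref{thm:main}, put $\delta=c\chi_d(G)^{-\theta}$, and let $\Delta'\ge2$ be a finite bound on the degrees of $G$. Then $Z_G(z)\ne0$ within distance $\delta/(4e\Delta')$ of $[0,\lambda]$.
\end{corollary}

\begin{proof}
Let $|z-t|\le\delta/(4e\Delta')$ with $t\in[0,\lambda]$. If $t\le1/(2e\Delta')$, then Shearer's bound applies. Otherwise $|z/t-1|\le\delta/2$. Then $|\Log(z/t)|\le\delta$, and Theorem~\ref{thm:main} applies.
\end{proof}

Say that $G$ has \emph{width} at least $\delta$ if $Z_G(\mathbf z)\ne0$ whenever $z_v=\lambda_ve^{\phi_v}$ with $0<\lambda_v\le\lambda$ and $|\phi_v|\le\delta$. Let $\mathcal N_{\le\ell}(G)$ be the largest number of SAWs of length between $1$ and $\ell$ from one vertex.

\begin{corollary}\label{cor:classes}
For every $\lambda>0$, forests on $n$ vertices have width $\Omega(n^{-\theta(\lambda,1,\infty)})$. Further, let $1\le d_0<d$, $0<\lambda<\lambda_c(d)$ and $\theta=\theta(\lambda,d,\infty)$.
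\begin{enumerate}
\item[(i)] If $\mathcal N_{\le k}(G)\le d_0^k$, then $G$ has width $\Omega(d_0^{-k\theta})$.
\item[(ii)] If $G$ has $n$ vertices and $\mathcal N_{\le\ell}(G)\le Cd_0^\ell$ for all $\ell\ge a\log n$, then $G$ has width $\Omega(n^{-a\theta\log d_0})$.
\item[(iii)] With probability $1-o(1)$, the random graph $G(n,d_0/n)$ has width $\Omega((\log n)^{-\theta})$.
\end{enumerate}
The implied constants do not depend on $G$, $k$ or $n$.
\end{corollary}

\begin{proof}
A forest has $\chi_1\le n$. In (i), cut each walk into pieces of length at most $k$. This shows that a vertex starts at most $d_0^{\ell+k}$ SAWs of length $\ell$, so $\chi_d\le d_0^k/(1-d_0/d)$. In (ii), a vertex starts at most $Cd_0^{\ell+\lceil a\log n\rceil}$ SAWs of length $\ell\ge1$, so $\chi_d=O(n^{a\log d_0})$. For (iii), it is proved in~\cite[Section~3.1]{BGGS} that, with probability $1-o(1)$, every vertex has $d$-branching value at most $\log n$.
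\end{proof}

In case (i) the degrees are at most $d_0^k$. So Corollary~\ref{cor:strip} recovers the zero-freeness theorem of~\cite{CSS}. Case (ii) is the log-depth condition of~\cite{SSSY}.

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Choose $d>\tilde\sigma(L)$ with $\lambda<\lambda_c(d)$, so that $\chi_d(L)<\infty$. Apply \eqref{eq:mono} and Corollary~\ref{cor:strip} with $\Delta=\infty$. They give a bounded convex open set $U\supset[0,\lambda]$ on which all finite induced subgraphs are zero-free.

The rest is the usual argument~\cite{YL,ScS,CSS}. Along a van Hove sequence $(H_j)$, the functions $f_j=|V(H_j)|^{-1}\log Z_{H_j}$ with $f_j(0)=0$ are holomorphic on $U$. They satisfy $\operatorname{Re}f_j(z)\le\log(1+|z|)$, so they form a normal family. On $[0,\lambda]$ they converge to the thermodynamic limit, which does not depend on the sequence. By Vitali's theorem they converge on $U$ to its analytic extension. The claims about $\Z^\nu$ are proved in Appendix~\ref{app}.
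\end{proof}

\section{Zero-freeness under bounded susceptibility}

In this section we prove Theorem~\ref{thm:main}. All constants depend only on $\lambda$, $d$ and $\Delta$.

\subsection{Two weight functions}

With $D_*$ as in Lemma~\ref{lem:theta}, put
\begin{gather*}
r=r_{D_*},\qquad \kappa=p_{D_*}D_*^{\,r},\\
r'=(1-\theta)r+\theta r_d,\qquad s=\theta(1-\theta)+\theta(1-r_d),\qquad \kappa'=\kappa^{1-\theta}d^{\,\theta(r_d-1)} .
\end{gather*}
Then $0<r,r'<1$. Since $\theta\le1-r\le1-r_d$, we also have $\theta\le s\le2\theta$. For $t\ge0$ and $m>0$, define
\[
W(t,m)=t^rm^\theta,\qquad W'(t,m)=t^{r'}m^s=W(t,m)^{1-\theta}\bigl(t^{r_d}m^{1-r_d}\bigr)^\theta .
\]

\begin{lemma}\label{lem:holder}
Let $y_1,\dots,y_k$ and $m,m_1,\dots,m_k$ be positive, with $\sum_im_i\le dm$. Put $Y=\sum_iy_i$. If $k\le\Delta-1$, then
\[
\kappa\sum_iW(y_i,m_i)\le W(Y,m),\qquad \kappa'\sum_iW'(y_i,m_i)\le W'(Y,m).
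\]
If $k=\Delta$, these hold with the right sides doubled.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial, so let $1\le k\le\Delta-1$. H\"older's inequality gives
\[
\sum_iy_i^rm_i^\theta\le k^{1-r-\theta}\,Y^r(dm)^\theta .
\]
By Lemma~\ref{lem:theta}, either $1-r-\theta=0$ or $k\le D_*$. So we may replace $k$ by $D_*$. The first inequality follows, because
\[
\kappa D_*^{1-r-\theta}d^\theta=\rho_{D_*}(d/D_*)^\theta=1 .
\]
H\"older's inequality also gives $d^{r_d-1}\sum_iy_i^{r_d}m_i^{1-r_d}\le Y^{r_d}m^{1-r_d}$. Combine this with the first inequality, using H\"older's inequality with exponents $1/\theta$ and $1/(1-\theta)$. This proves the second inequality. For $k=\Delta$, split the indices into two nonempty groups.
\end{proof}

\subsection{Real contraction}

Call a pair $(x,Y)$ \emph{admissible} if $Y\ge0$ and $0<x\le\lambda e^{-Y}$. For such a pair we write $y=\log(1+x)$ and $p=x/(1+x)$, so that
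\begin{equation}\label{eq:small}
p\le y\le\lambda e^{-Y}\le\lambda .
\end{equation}
Put $\bar\rho=(1+\rho_{D_*})/2>1$.

\begin{lemma}\label{lem:real}
There is $\eta>0$ such that every admissible pair satisfies:
\begin{enumerate}
\item[(i)] $pY^r\le\kappa y^r$;
\item[(ii)] $pY^{r'}\le(1-\eta)\kappa'y^{r'}$;
\item[(iii)] if $pY<\bar\rho y$, then $pY^r\le(1-\eta)\kappa y^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $Y>0$. Put $D=Y/y$. Then $x(1+x)^D=xe^Y\le\lambda$, so $x\le x_D$ and $p\le p_D$. Lemma~\ref{lem:fixed}(ii), with $E=D_*$ and with $E=d$, gives
\[
pD^r\le\kappa,\qquad pD^{r_d}\le\rho_d\,d^{r_d-1}.
\]
The first bound is (i). A weighted geometric mean of the two gives $pD^{r'}\le\rho_d^\theta\kappa'$. This proves (ii), since $\rho_d<1$.

For (iii), choose $E<D_*$ with $\rho_E=\bar\rho$. If $D\le E$, then $pD^r\le p_DD^r\le p_EE^r$. If $D>E$, then the hypothesis $pD<\bar\rho$ gives $pD^r\le\bar\rho E^{r-1}=p_EE^r$. The constant $p_EE^r$ is less than $\kappa$ by Lemma~\ref{lem:fixed}(ii).
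\end{proof}

\subsection{Extension to complex activities}

Put $K=1/(\bar\rho-1)$ and $c_0=\min\{1,\ \eta\kappa\lambda^{r-1}/(1+K)\}$.

\begin{lemma}\label{lem:complex}
There is $\varepsilon\in(0,1]$ with the following property. Let $(x,Y)$ be admissible, let $0<m\le1$ and $0<\delta\le c_0\varepsilon m^\theta$, and put $w=p(e^\zeta-1)$ with $\zeta\in\C$.
\begin{enumerate}
\item[(i)] If $|\zeta|\le\delta+2\varepsilon W(Y,m)+2\varepsilon W'(Y,m)$, then $|w|\le\frac12$.
\item[(ii)] If $|\zeta|\le\delta+\varepsilon W(Y,m)+\varepsilon W'(Y,m)-K\delta Y$, then
\[
|\Log(1+w)|\le\varepsilon\kappa W(y,m)+\varepsilon\kappa'W'(y,m)-K\delta y .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=|\zeta|$. We have $m^s\le m^\theta$ and $Y^r,Y^{r'}\le1+Y$. So either hypothesis gives
\[
a\le5\varepsilon m^\theta(1+Y).
\]
By \eqref{eq:small},
\[
|w|\le pae^a\le5\varepsilon\lambda(1+Y)e^{5\varepsilon(1+Y)-Y}.
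\]
For small $\varepsilon$ this is at most $\frac12$ for all $Y\ge0$, which proves (i).

For (ii), we use also $|w|\le pa+\frac12pa^2e^a$ to get
\begin{equation}\label{eq:taylor}
|\Log(1+w)|\le|w|+|w|^2\le pa+2pa^2e^{2a}.
\end{equation}
By \eqref{eq:small} we have $p\le y^{r'}(\lambda e^{-Y})^{1-r'}$. Also $m^{2\theta}\le m^s$. Hence
\[
2pa^2e^{2a}\le50\varepsilon^2\lambda^{1-r'}(1+Y)^2e^{10\varepsilon(1+Y)-(1-r')Y}\,W'(y,m).
\]
For small $\varepsilon$, the right side is at most $\varepsilon\eta\kappa'W'(y,m)$ for all $Y\ge0$. Fix such an $\varepsilon$. Lemma~\ref{lem:real}(ii) now gives
\begin{equation}\label{eq:nonlinear}
2pa^2e^{2a}+\varepsilon pW'(Y,m)\le\varepsilon\kappa'W'(y,m).
\end{equation}
By \eqref{eq:taylor}, \eqref{eq:nonlinear} and the hypothesis on $a$, it remains to prove
\begin{equation}\label{eq:linear}
\delta p+\varepsilon pW(Y,m)-K\delta pY\le\varepsilon\kappa W(y,m)-K\delta y .
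\end{equation}

Suppose first that $pY\ge\bar\rho y$. Then $\delta p-K\delta pY\le\delta y(1-K\bar\rho)=-K\delta y$, and \eqref{eq:linear} follows from Lemma~\ref{lem:real}(i).

Suppose instead that $pY<\bar\rho y$. By Lemma~\ref{lem:real}(iii) and \eqref{eq:small},
\[
\varepsilon\kappa W(y,m)-\varepsilon pW(Y,m)\ge\varepsilon\eta\kappa y^rm^\theta\ge\varepsilon\eta\kappa\lambda^{r-1}m^\theta y\ge(1+K)\delta y\ge\delta p+K\delta y .
\]
This again gives \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:theta} shows that $0<\theta<1$. Put $c=c_0\varepsilon$, $\chi=\chi_d(G)$ and $\delta=c\chi^{-\theta}$. For an induced subgraph $H$ and $v\in V(H)$, write
\[
x=R_{H,v}\bigl((\lambda_u)_{u}\bigr),\qquad y=\log(1+x),\qquad m=M_d(H,v)/\chi .
\]
By \eqref{eq:mono} we have $1/\chi\le m\le1$, so $\delta\le c_0\varepsilon m^\theta$.

We prove two statements by induction on $|V(H)|$. First, $Z_H(\mathbf z)\ne0$. Second, if $v$ has degree at most $\Delta-1$ in $H$, then $1+R_{H,v}(\mathbf z)=(1+x)e^\xi$ for some $\xi\in\C$ with
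\begin{equation}\label{eq:ind}
|\xi|\le\varepsilon\kappa W(y,m)+\varepsilon\kappa'W'(y,m)-K\delta y .
\end{equation}
Both hold for the empty graph.

Let $v$ have degree $k$ in $H$, and order its neighbors as in Lemma~\ref{lem:order}. Each $v_i$ has degree at most $\Delta-1$ in $H_i$. So the induction hypothesis gives numbers $y_i,m_i,\xi_i$ for $(H_i,v_i)$ that satisfy \eqref{eq:ind}, and $\sum_im_i\le dm$. Put $Y=\sum_iy_i$. Applying \eqref{eq:rec} to the real and to the complex activities gives
\[
x=\lambda_ve^{-Y},\qquad R_{H,v}(\mathbf z)=xe^\zeta,\qquad \zeta=\phi_v-\sum_i\xi_i .
\]
Thus $(x,Y)$ is admissible, and $1+R_{H,v}(\mathbf z)=(1+x)(1+w)$ with $w=p(e^\zeta-1)$.

By \eqref{eq:ind} and Lemma~\ref{lem:holder}, $\zeta$ satisfies the hypothesis of Lemma~\ref{lem:complex}(i). Hence $1+w\ne0$, and $Z_H(\mathbf z)=(1+R_{H,v}(\mathbf z))Z_{H-v}(\mathbf z)\ne0$. If $k\le\Delta-1$, the same two facts give the hypothesis of Lemma~\ref{lem:complex}(ii). Then $\xi=\Log(1+w)$ satisfies \eqref{eq:ind}.
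\end{proof}

\section{Trees with zeros close to the real axis}

We now prove Theorem~\ref{thm:sharp}. We build trees whose ratios stay near the repelling fixed point while their derivatives grow at the full rate $\rho_D$. Steering ratios by contracting maps goes back to~\cite{BGGS2}, and finding zeros through omitted values goes back to~\cite{PeR,dB}. Here the steering must cost only a constant factor in $\chi_d$, and it must not raise the degree.

Let $\mathcal T$ be the set of finite rooted trees in which every vertex has at most $D$ children, and write $\rho=\rho_D>1$. For $T\in\mathcal T$, let $u_T$ be the logarithm of the root ratio at activity $\lambda$. A dot denotes the derivative with respect to $\log\lambda$, with the trees held fixed. Put $y(u)=\log(1+e^u)$ and $p(u)=y'(u)$. If the subtrees at the children of the root are $T_i$, then
\begin{equation}\label{eq:tree}
u_T=\log\lambda-\sum_iy(u_{T_i}),\qquad \dot u_T=1-\sum_ip(u_{T_i})\,\dot u_{T_i}.
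\end{equation}
All $u_T$ lie in $J=[\log\lambda-D\log(1+\lambda),\log\lambda]$. On $J$ we have $p\le q:=\lambda/(1+\lambda)$. The decreasing map $f(u)=\log\lambda-Dy(u)$ has fixed point $u^*=\log x_D$, and $f'(u^*)=-\rho$.

A \emph{bracket} is a pair $A,B\in\mathcal T$ with $u_A\ne u_B$ such that $u^*$ lies in the closed interval between $u_A$ and $u_B$. Its \emph{gap} is $g=|u_A-u_B|$. A single vertex and a star with $D$ leaves form a bracket.

Given a bracket, let $S_j$ be the tree whose root carries $j$ copies of $A$ and $D-j$ copies of $B$. Since $u_{S_0}=f(u_B)$ and $u_{S_D}=f(u_A)$, the pair $S_0,S_D$ is a bracket. We call it the \emph{widening}. Since $u_{S_j}$ is strictly monotone in $j$, some pair $S_j,S_{j+1}$ is also a bracket. We call it a \emph{narrowing}. The new gaps are $D\bar pg$ and $\bar pg$, respectively, where
\begin{equation}\label{eq:pbar}
\bar p=\int_0^1p\bigl(tu_A+(1-t)u_B\bigr)\,dt\le q .
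\end{equation}

\begin{lemma}\label{lem:unbounded}
The derivatives $\dot u_T$, for $T\in\mathcal T$, are unbounded.
\end{lemma}

\begin{proof}
Suppose that $|\dot u_T|\le Q$ for all $T$. The closure of $\{(u_T,\dot u_T)\}$ is then compact. By \eqref{eq:tree}, the map $(u,t)\mapsto(f(u),1-Dp(u)t)$ sends it into itself. On the line $u=u^*$ this map is $t\mapsto1-\rho t$, whose only bounded orbit is the fixed point $1/(1+\rho)$. Hence there is $\tau>0$ such that
\[
|u_T-u^*|\le\tau\quad\Longrightarrow\quad\dot u_T\ge\beta:=\frac1{2(1+\rho)} .
\]
Shrink $\tau$ so that also $Dp(u^*-\tau)>1$.

Consider a bracket with $g\le\tau$. Differentiating \eqref{eq:pbar} and using $p'=p(1-p)$ gives $\dot{\bar p}/\bar p\ge(1-q)\beta$. The formulas for the new gaps are identities in the activity. So narrowing or widening this bracket increases $\dot g/g$ by at least $(1-q)\beta$.

Start from any bracket, and narrow it until $g\le\tau$ and $\dot g/g>2Q/\tau$. Then widen it until $g$ first exceeds $\tau$. This takes finitely many steps, because each step multiplies $g$ by at least $Dp(u^*-\tau)$. The final bracket has $\dot g>2Q$. This contradicts $|\dot g|=|\dot u_A-\dot u_B|\le2Q$.
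\end{proof}

\begin{lemma}\label{lem:seed}
For every $Q>0$ there is a bracket in which $\dot u_A$ and $\dot u_B$ have the same sign and modulus at least $Q$.
\end{lemma}

\begin{proof}
The complete $D$-ary tree of depth $k$ has value $u^{(k)}=f^k(\log\lambda)$. This exceeds $u^*$ for even $k$ and is less than $u^*$ for odd $k$. Since $u^*$ is repelling, the sequence does not converge to $u^*$, and so neither does its even subsequence. Hence there are $a>0$ and arbitrarily large even $k$ with $u^{(k)}>u^*+a$ and $u^{(k+1)}<u^*-a$. Fix such a $k$ with $q^k|J|<a$.

In each of the complete trees of depths $k$ and $k+1$, replace the subtree at one vertex of depth $k$ by a tree $T\in\mathcal T$. The root values move by at most $q^k|J|$, so the two new trees form a bracket. By \eqref{eq:tree}, each of their derivatives has the form $\alpha\dot u_T+O(1)$, where $\alpha\ge(\min_Jp)^k$ and the $O(1)$ term is bounded independently of $T$. Now apply Lemma~\ref{lem:unbounded}.
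\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put
\[
P_h=\prod_{j=0}^{h-1}\rho\exp(-q^j|J|)\ \ge\ \rho^he^{-|J|/(1-q)} .
\]
Take a bracket $A_0,B_0$ from Lemma~\ref{lem:seed} with $Q=\sum_{j\ge0}1/P_j$. Let $A_h,B_h$ be the result of narrowing it $h$ times.

\emph{The derivative.} The gap of $A_h,B_h$ is at most $q^h|J|$, and $p(u)\ge p(u^*)e^{-|u-u^*|}$. So both $Dp(u_{A_h})$ and $Dp(u_{B_h})$ are at least $P_{h+1}/P_h$. By \eqref{eq:tree} and induction on $h$, the derivatives $\dot u_{A_h}$ and $\dot u_{B_h}$ have the same sign and modulus at least $P_h\bigl(1+\sum_{j>h}1/P_j\bigr)$. In particular $|\dot u_{A_h}|\ge P_h$.

\emph{The susceptibility.} The tree $A_h$ consists of a complete $D$-ary skeleton of depth $h$, with a copy of $A_0$ or $B_0$ rooted at each leaf. Let $n_0$ bound the sizes of $A_0$ and $B_0$. If $w$ has height $j$ in the skeleton, then the sum of $d^{-\dist(w,w')}$ over $w$ and its descendants $w'$ is at most $n_0\sum_{i\le j}(D/d)^i$.

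Fix a vertex $v$. For any vertex $w'$, either $v$ and $w'$ lie in the same copy of $A_0$ or $B_0$, or their last common ancestor $w$ lies in the skeleton. In the second case $\dist(v,w')\ge\dist(w,w')$. Since $v$ has at most one skeleton ancestor of each height,
\[
\chi_d(A_h)\le n_0+n_0\sum_{j\le h}\sum_{i\le j}(D/d)^i\le C_1(D/d)^h .
\]

\emph{The zero.} Let $o$ be the root of $A_h$. Suppose that $Z_{A_h}$, $Z_{A_h-o}$ and $Z_{A_h-N[o]}$ have no zero in the disk $|z-\lambda|<t$, where $t<\lambda$. Then $-R_{A_h,o}$ is holomorphic in this disk and omits $0$ and $1$. Landau's theorem gives
\[
t\,|\dot u_{A_h}|\le2\lambda\bigl(\max_{u\in J}|u|+5\bigr).
\]
So for large $h$, one of the three forests has a zero within $C_2\rho^{-h}$ of $\lambda$. This is a zero of some component $T$, and $\chi_d(T)\le\chi_d(A_h)$ by \eqref{eq:mono}. Finally, take the largest $h$ with $C_1(D/d)^h\le X$. Then $\rho^{-h}=(D/d)^{-h\theta_D}=O(X^{-\theta_D})$.
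\end{proof}

\appendix

\section{Improved thresholds on hypercubic lattices}\label{app}

Let $\nu\ge2$. A \emph{U-turn} of a walk in $\Z^\nu$ is a sequence of three consecutive steps $\mathbf a,\mathbf b,-\mathbf a$ with $\mathbf a\perp\mathbf b$. If a U-turn starts at $v_i$, then $v_{i+3}$ is adjacent to $v_i$, so $n_i\ge2$. Thus $\omega(\gamma)\le2^{-U(\gamma)}$, where $U(\gamma)$ is the number of U-turns of $\gamma$.

By Kesten's pattern theorem~\cite{Kes}, there is $\alpha>0$ such that the SAWs with $U(\gamma)<\alpha|\gamma|$ have exponential growth rate strictly less than $\sigma(\Z^\nu)$. The total weight of the other SAWs grows at rate at most $2^{-\alpha}\sigma(\Z^\nu)$. Hence $\tilde\sigma(\Z^\nu)<\sigma(\Z^\nu)$.

For an explicit bound we use a weighted form of the finite-memory count of Fisher and Sykes~\cite{FS}. We sum $2^{-U(\gamma)}$ over all walks that never backtrack and never go around a unit square. Give such a walk type 1 if it has one step or its last two steps agree. Give it type 3 if it ends with a U-turn, and type 2 otherwise.

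From every type, the straight continuation has type 1. There are also $2\nu-2$ possible turns. From type 1, all of them lead to type 2. From type 2, one of them makes a U-turn and the others lead to type 2. From type 3, one of them closes a square and the others lead to type 2. The weighted transition matrix is therefore
\[
\begin{pmatrix}
1&2\nu-2&0\\
1&2\nu-3&1/2\\
1&2\nu-3&0
\end{pmatrix}.
\]
So $\tilde\sigma(\Z^\nu)$ is at most its Perron eigenvalue, which is the unique positive root of
\[
F_\nu(t)=2t^3-(4\nu-4)t^2-(2\nu-1)t-1 .
\]
Substitution gives
\[
F_3(4.571)>0.005,\quad F_4(6.547)>0.06,\quad F_5(8.535)>0.13,\quad F_6(10.527)>0.004 .
\]
These prove the bounds on $\tilde\sigma$ in Table~\ref{tab}. The values of $\lambda_c$ at these four points exceed $0.865$, $0.533$, $0.384$ and $0.300$, respectively. This completes the proof of Theorem~\ref{thm:lattice}.

\end{document}
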